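\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\At}{\widetilde A}

\begin{document}

\title[A short proof of the optimal continuity estimate]{A short proof of the optimal continuity estimate for fractional Orlicz-Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Alberico, Cianchi, Pick and Slav\'ikov\'a which identifies the best modulus of continuity of fractional Orlicz-Sobolev functions on $\rn$. All Young functions and all non-integer orders of smoothness are covered by a single argument. The estimate is derived from a one-dimensional integral bound for mean oscillations on concentric balls, and its sharpness from superpositions of dilates of one bump function. No extension operator, smooth approximation, rearrangement, or earlier Orlicz-Sobolev embedding is used. The constants are independent of the Young function at every order.
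\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fractional Orlicz-Sobolev spaces arise when the power in the Gagliardo-Slobodeckij seminorm is replaced with a Young function $A$. For $s\in(0,1)$, the homogeneous space $V^{s,A}(\rn)$ is built on the functional
\begin{equation}\label{J}
J_{s,A}(u)=\int_{\rn}\int_{\rn}A\bigg(\frac{|u(z)-u(w)|}{|z-w|^s}\bigg)\frac{dz\,dw}{|z-w|^n}.
\end{equation}
For larger non-integer $s$, a functional of the same kind is evaluated at the derivatives of order $[s]$.

These spaces go back to Fern\'andez Bonder and Salort \cite{FBS}. Their optimal rearrangement-invariant targets were found by Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS_emb,ACPS_inf}. In \cite{ACPS}, the same authors determined all pairs $(s,A)$ for which an embedding
\begin{equation}\label{emb}
V^{s,A}_{d,1}(\rn)\to\mathcal C^{\omega(\cdot)}(\rn)
\end{equation}
holds with some modulus of continuity $\omega$, and found the best $\omega$. The subscript in \eqref{emb} refers to a decay condition on the derivatives, which is void if $s<1$. The integer-order theory is due to Cianchi \cite{Ci96} and to Cianchi and Randolfi \cite{CR}.

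The proof in \cite{ACPS}, the only one known to us, has three separate parts. For $s<1$, functions are extended to $\mathbb R^{n+1}$, the Orlicz norm of a potential kernel is estimated there, and an a priori regularity assumption is removed through the modular approximation theorem of \cite{ACPS_inf}. For $s>1$, the optimal Orlicz-Lorentz embedding from \cite{ACPS_emb,ACPS_inf} is composed with a theorem of Cianchi and Pick \cite{CP}, and the associate norm of the intermediate space is computed. Sharpness is obtained from two families of trial functions, defined by iterated integrals of monotone functions.

The purpose of this note is to prove the whole theorem without these tools. We show that the best modulus in \eqref{emb} is always equivalent to
\begin{equation}\label{Sigma}
\Sigma_s(r)=\sup\bigg\{\int_0^\infty\min\{t,r\}\,t^{s-2}g(t)\,dt\;:\; g\ge0,\ \int_0^\infty A(g(t))\,t^{n-1}\,dt\le1\bigg\}.
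\end{equation}
Given $u$ and a point $x$, let $g(t)$ be the mean oscillation of $\nabla^{[s]}u$ on the ball $B_t(x)$, divided by $t^{s-[s]}$. Telescoping bounds the increments of $u$ by integrals like the first one in \eqref{Sigma}. Jensen's inequality bounds the second one by the energy of $u$. In the opposite direction, every $g$ in \eqref{Sigma} can serve as the coefficient in a superposition of dilates of a fixed bump, whose energy is again controlled by Jensen's inequality. The three ranges $s<1$, $1<s<n$ and $n<s<n+1$ of \cite{ACPS} appear only when $\Sigma_s$ is evaluated, which is a matter of changing variables.

The ingredients have a long history. Telescoping of means over balls is the method of Campanato \cite{Ca}, Meyers \cite{Me} and Spanne \cite{Sp}. Its combination with Jensen's and Young's inequalities is familiar from the theory of majorizing measures \cite{KR,Be}. Our passage from higher to lower derivatives is a local inequality of Marchaud type, and our trial functions are a continuous form of the atomic sums in \cite{FJ}. In the present spaces, Breit and Cianchi \cite{BC} described the inhomogeneous norm through oscillations integrated over all centers and radii, and the estimate on a single ball was obtained in \cite{ACPS_camp}. It is also shown in \cite{ACPS_camp} that the route through Campanato spaces misses the optimal modulus. We avoid this loss by fixing the center and integrating over the radii before any supremum is taken; see Remark \ref{campanato}. Finally, the two norms into which $\Sigma_s$ splits already occur in \cite{ACPS}, and the rescaling in Remark \ref{modular} is borrowed from that paper.

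Sections \ref{young} and \ref{spaces} fix the notation, and the former includes the evaluation of $\Sigma_s$. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Besides standard real analysis, the proofs use only the duality inequality \eqref{dual} and the Poincar\'e inequality \eqref{poincare}.

\section{Young functions}\label{young}

Throughout, $n\in\N$ and $s\in(0,\infty)\setminus\N$. Unless otherwise specified, the constants in the relations $\lesssim$ and $\approx$ depend only on $n$ and $s$.

By a \emph{Young function} we mean a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ with $A(0)=0$ which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We set $A(\infty)=\infty$. Jensen's inequality then holds for $A$ and all nonnegative measurable functions on a probability space. Convexity gives
\begin{equation}\label{convex}
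A(\theta t)\le\theta A(t)\qquad\text{for $0<\theta\le1$ and $t\ge0$.}
\end{equation}
Hence the inverse $A^{-1}(y)=\sup\{t:A(t)\le y\}$ satisfies
\begin{equation}\label{inverse}
\theta A^{-1}(y)\le A^{-1}(\theta y)\le A^{-1}(y)\qquad\text{for $0<\theta\le1$ and $y>0$.}
\end{equation}
The \emph{conjugate} $\At(\tau)=\sup_{t\ge0}(\tau t-A(t))$ is again a Young function.

Let $\mu$ be the measure $t^{n-1}dt$ on $(0,\infty)$. For a measurable function $k\ge0$, put
\[
\|k\|=\inf\bigg\{\lambda>0:\int_0^\infty\At(k/\lambda)\,d\mu\le1\bigg\}\in[0,\infty].
\]
The equivalence of the Luxemburg and Orlicz norms \cite[Chapter 4, Section 8]{BS} states that
\begin{equation}\label{dual}
\|k\|\le\sup\bigg\{\int_0^\infty kg\,d\mu\;:\;g\ge0,\ \int_0^\infty A(g)\,d\mu\le1\bigg\}\le2\|k\|.
\end{equation}

The next fact is \cite[Lemma 2.3]{Ci04}. A proof is included for completeness.

\begin{lemma}\label{conj}
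Let $q>1$. The function $(t/A(t))^{q-1}$ is integrable near zero if and only if $\At(\tau)\tau^{-1-q}$ is. The same is true near infinity.
\end{lemma}

\begin{proof}
The function $b(t)=A(t)/t$ is non-decreasing. Put $\beta(\tau)=|\{t>0:b(t)<\tau\}|$. Since $\At(\tau)=\sup_{t>0}t(\tau-b(t))_+$, we have $\At(\tau)\le\tau\beta(\tau)\le\At(2\tau)$. Thus $\At(\tau)\tau^{-1-q}$ may be replaced with $\beta(\tau)\tau^{-q}$. By Fubini's theorem, for $\delta>0$,
\begin{align*}
(q-1)\int_0^\delta\beta(\tau)\tau^{-q}\,d\tau&=\int_0^\infty\big(b(t)^{1-q}-\delta^{1-q}\big)_+\,dt,\\
(q-1)\int_\delta^\infty\beta(\tau)\tau^{-q}\,d\tau&=\int_0^\infty\min\big\{b(t)^{1-q},\delta^{1-q}\big\}\,dt.
\end{align*}
Both assertions follow, because $b^{1-q}$ is non-increasing and the first integrand on the right has bounded support when $\delta<\sup b$.
\end{proof}

We now recall the conditions and the auxiliary functions of \cite{ACPS}. For $s<n$, consider the condition
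\begin{equation}\label{Cinf}
\int^\infty\Big(\frac t{A(t)}\Big)^{\frac s{n-s}}dt<\infty,
\end{equation}
and, for $1<s<n+1$, the conditions
\begin{equation}\label{Czero}
\int_0\Big(\frac t{A(t)}\Big)^{\frac{s-1}{n+1-s}}dt<\infty
\end{equation}
and
\begin{equation}\label{Clip}
\int^\infty\Big(\frac t{A(t)}\Big)^{\frac{s-1}{n+1-s}}dt<\infty.
\end{equation}
For $s<n$ and for $1<s<n+1$, respectively, define
\[
E(\tau)=\tau^{\frac n{n-s}}\int_\tau^\infty\frac{\At(\theta)}{\theta^{1+\frac n{n-s}}}\,d\theta,
\qquad
F(\tau)=\tau^{\frac n{n+1-s}}\int_0^\tau\frac{\At(\theta)}{\theta^{1+\frac n{n+1-s}}}\,d\theta
\]
for $\tau>0$, with $E(0)=F(0)=0$. As will be seen below, $E$ is a Young function under \eqref{Cinf}, and $F$ is one under \eqref{Czero}. In these cases, set
\[
\vartheta_s(r)=\frac{r^{s-n}}{E^{-1}(r^{-n})},\qquad\varrho_s(r)=\frac{r^{s-n}}{F^{-1}(r^{-n})}\qquad\text{for $r>0$.}
\]
We call the pair $(s,A)$ \emph{admissible} if it falls under one of the three cases in the definition
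\begin{equation}\label{sigma}
\sigma_s=\begin{cases}
\vartheta_s&\text{if $0<s<1$ and \eqref{Cinf} holds,}\\
\vartheta_s+\varrho_s&\text{if $1<s<n$ and both \eqref{Cinf} and \eqref{Czero} hold,}\\
\varrho_s&\text{if $n<s<n+1$ and \eqref{Czero} holds.}
\end{cases}
\end{equation}

\begin{proposition}\label{eval}
Let $A$ be a Young function and let $\Sigma_s$ be given by \eqref{Sigma}.
\\ {\rm(i)} $\Sigma_s$ is positive and non-decreasing, and $\Sigma_s(r)/r$ is non-increasing.
\\ {\rm(ii)} If $(s,A)$ is admissible, then $\Sigma_s\approx\sigma_s$. Otherwise, $\Sigma_s\equiv\infty$.
\\ {\rm(iii)} If $(s,A)$ is admissible, then $\lim_{r\to0^+}\Sigma_s(r)=0$.
\\ {\rm(iv)} If $1<s<n+1$ and \eqref{Czero} and \eqref{Clip} hold, then $\Sigma_s(r)\lesssim r$ for $r>0$, and $\Sigma_s(r)\approx r$ for $0<r\le1$, with constants depending also on $A$.
\end{proposition}

\begin{proof}
(i) This is read off from \eqref{Sigma}.

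(ii) Put $k_r(t)=\min\{t,r\}\,t^{s-n-1}$. By \eqref{dual}, $\Sigma_s(r)\approx\|k_r\|$. If $s>n+1$, then $k_r(t)\to\infty$ as $t\to\infty$, and so $\|k_r\|=\infty$. Assume that $s<n+1$. Then
\[
\Sigma_s(r)\approx N_0(r)+N_\infty(r),\quad\text{where}\quad N_0(r)=\|k_r\chi_{(0,r)}\|,\quad N_\infty(r)=\|k_r\chi_{(r,\infty)}\|.
\]
The substitution $t=r\xi$ gives
\begin{equation}\label{scaling}
\int_0^r\At\Big(\frac{k_r}\lambda\Big)d\mu=r^nH_0\Big(\frac{r^{s-n}}\lambda\Big),\qquad
\int_r^\infty\At\Big(\frac{k_r}\lambda\Big)d\mu=r^nH_\infty\Big(\frac{r^{s-n}}\lambda\Big),
\end{equation}
where
\[
H_0(\tau)=\int_0^1\At(\tau\xi^{s-n})\,\xi^{n-1}d\xi,\qquad H_\infty(\tau)=\int_1^\infty\At(\tau\xi^{s-n-1})\,\xi^{n-1}d\xi.
\]
Each of $H_0$ and $H_\infty$ is a Young function, unless it is infinite on the whole of $(0,\infty)$.

Suppose that $s<n$. Taking the argument of $\At$ as a new variable, we find that $H_0=E/(n-s)$. By Lemma \ref{conj}, if \eqref{Cinf} fails, then $E$ is infinite on $(0,\infty)$ and $N_0\equiv\infty$. If \eqref{Cinf} holds, then $\At$ and $E$ are finite-valued, and \eqref{scaling} and \eqref{inverse} yield
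\[
N_0(r)=\frac{r^{s-n}}{E^{-1}((n-s)r^{-n})}\approx\vartheta_s(r).
\]
Similarly, if $s>1$, then $H_\infty=F/(n+1-s)$. If \eqref{Czero} fails, then $N_\infty\equiv\infty$. If it holds, then $F$ is finite wherever $\At$ is, and
\[
N_\infty(r)=\frac{r^{s-n}}{F^{-1}((n+1-s)r^{-n})}\approx\varrho_s(r).
\]
This settles the case $1<s<n$. In the other two ranges, one of the norms dominates. If $s<1$, then \eqref{convex} gives
\[
H_\infty(\tau)\le\At(\tau)\int_1^\infty\xi^{s-2}d\xi=\frac{\At(\tau)}{1-s}\le\frac n{1-s}H_0(\tau),
\]
whence $N_\infty\lesssim N_0$. If $n<s<n+1$, then $\xi^{s-n}\le1$ on $(0,1)$ and $\xi^{s-n-1}\ge\frac12$ on $(1,2)$. Therefore $H_0(\tau)\le\At(\tau)\le H_\infty(2\tau)$, whence $N_0\le2N_\infty$.

(iii) Fix $\lambda>0$. The integrals in \eqref{scaling} are finite for small $r$. Indeed, if $s<n$, then $H_0$ and $H_\infty$ are finite-valued, and if $s>n$, then they are finite near zero and $r^{s-n}\to0$. Since $k_r$ decreases to $0$ pointwise as $r\to0^+$, dominated convergence gives $\int_0^\infty\At(k_r/\lambda)\,d\mu\to0$. Hence $\|k_r\|\le\lambda$ for small $r$.

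(iv) Let $q=\frac n{n+1-s}$. By Lemma \ref{conj},
\[
\int_0^\infty\At(t^{s-n-1})\,d\mu(t)=\frac1{n+1-s}\int_0^\infty\At(\theta)\,\theta^{-1-q}\,d\theta<\infty.
\]
As $k_r(t)\le r\,t^{s-n-1}$, the upper bound follows. By (i), $\Sigma_s(r)\ge r\,\Sigma_s(1)$ for $r\le1$.
\end{proof}

\section{Function spaces}\label{spaces}

\subsection{Spaces of continuous functions}
As in \cite{ACPS}, a function $\omega\colon(0,\infty)\to(0,\infty)$ is a \emph{modulus of continuity} if it tends to $0$ at $0$ and lies between two positive multiples of a non-decreasing function. The space $\mathcal C^{\omega(\cdot)}(\rn)$ consists of the functions $u$ for which the seminorm $\sup_{x\ne y}|u(x)-u(y)|/\omega(|x-y|)$ is finite.

\subsection{Fractional Orlicz-Sobolev spaces}
Write $s=[s]+\{s\}$, with $[s]$ an integer and $0<\{s\}<1$. Formula \eqref{J} makes sense for vector-valued functions. For $s>1$ and $u\in W^{[s],1}_{\rm loc}(\rn)$, we put $J_{s,A}(u)=J_{\{s\},A}(\nabla^{[s]}u)$. For every $s$, let
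\[
|u|_{s,A}=\inf\{\lambda>0:J_{s,A}(u/\lambda)\le1\}.
\]
This is the seminorm denoted by $|\nabla^{[s]}u|_{\{s\},A,\rn}$ in \cite{ACPS}. The space $V^{s,A}(\rn)$ consists of the functions $u$ with $|u|_{s,A}<\infty$, where $u$ is only required to be measurable if $s<1$. Its subspace $V^{s,A}_{d,1}(\rn)$ is singled out by the condition
\begin{equation}\label{decay}
\big|\{|\nabla^ku|>\varepsilon\}\big|<\infty\qquad\text{for every $\varepsilon>0$ and $1\le k\le[s]$.}
\end{equation}
Thus $V^{s,A}_{d,1}(\rn)=V^{s,A}(\rn)$ if $s<1$. Embedding \eqref{emb} means that every $u\in V^{s,A}_{d,1}(\rn)$ has a continuous representative, and that this representative satisfies $|u(x)-u(y)|\le C\,\omega(|x-y|)\,|u|_{s,A}$ for $x\neq y$, with $C$ independent of $u$, $x$ and $y$.

\subsection{Mean oscillations}
We denote by $\omega_n$ the volume of the unit ball, and by $v_B=\fint_Bv$ the mean of $v$ over a ball $B$. For a measurable, possibly vector-valued, function $v$ and balls $B$ and $B'$, set
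\[
D_v(B,B')=\fint_B\fint_{B'}|v(z)-v(w)|\,dw\,dz,\qquad O_v(x,t)=D_v\big(B_t(x),B_t(x)\big).
\]
The quantity $D_v$ obeys the triangle inequality, and $|v_B-v_{B'}|\le D_v(B,B')$ if $v$ is locally integrable. The Poincar\'e inequality on balls \cite[Section 4.5.2]{EG} gives
\begin{equation}\label{poincare}
O_v(x,t)\lesssim t\fint_{B_t(x)}|\nabla v|\,dz\qquad\text{for $v\in W^{1,1}_{\rm loc}(\rn)$.}
\end{equation}

\section{Main results}\label{main}

The first theorem identifies the largest increment of a function of unit seminorm. It involves no assumption on $A$ and no distinction of cases for $s$.

\begin{theorem}{\rm{\bf[Reduction to one dimension]}}\label{reduction}
Let $s\in(0,\infty)\setminus\N$ and let $A$ be a Young function.
\\ {\rm(i)} Assume that $\Sigma_s$ is finite. Then every $u\in V^{s,A}_{d,1}(\rn)$ is locally integrable, and
\[
|u(x)-u(y)|\lesssim\Sigma_s(|x-y|)\,|u|_{s,A}
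\]
for any two distinct Lebesgue points $x$ and $y$ of $u$.
\\ {\rm(ii)} Whether $\Sigma_s$ is finite or not, for every $r>0$,
\[
\Sigma_s(r)\lesssim\sup\big\{|u(0)-u(re_1)|\;:\;u\in C_0^\infty(\rn),\ |u|_{s,A}\le1\big\}.
\]
\end{theorem}

Combined with Proposition \ref{eval}, this gives the theorem of Alberico, Cianchi, Pick and Slav\'ikov\'a. The following statement contains Theorems 4.1, 4.2, 4.4 and 4.6 and Corollaries 4.5 and 4.7 of \cite{ACPS}.

\begin{theorem}{\rm{\bf[Optimal modulus of continuity]}}\label{optimal}
Let $s\in(0,\infty)\setminus\N$ and let $A$ be a Young function.
\\ {\rm(i)} Assume that $(s,A)$ is admissible. Then the function $\sigma_s$ in \eqref{sigma} is a modulus of continuity, and every $u\in V^{s,A}_{d,1}(\rn)$ has a continuous representative such that
\begin{equation}\label{estimate}
|u(x)-u(y)|\le c\,\sigma_s(|x-y|)\,|u|_{s,A}\qquad\text{for $x\ne y$,}
\end{equation}
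where $c=c(n,s)$.
\\ {\rm(ii)} Assume that \eqref{emb} holds for some modulus of continuity $\omega$. Then $(s,A)$ is admissible, and in particular $s<n+1$. Moreover, $\mathcal C^{\sigma_s(\cdot)}(\rn)\to\mathcal C^{\omega(\cdot)}(\rn)$.
\\ {\rm(iii)} Assume that $1<s<n+1$ and that \eqref{Czero} and \eqref{Clip} hold. Then $(s,A)$ is admissible, $\sigma_s(r)\approx r$ for $0<r\le1$ with constants depending also on $A$, and the functions in $V^{s,A}_{d,1}(\rn)$ are Lipschitz continuous.
\end{theorem}

When $s>1$ and \eqref{Clip} holds, the optimal modulus is defined in \cite{ACPS} to be $r$ for $r<1$, and by \eqref{sigma} for $r\ge1$. Part (iii) shows that this is equivalent to $\sigma_s$.

\begin{remark}\label{modular}
In \cite{ACPS}, the constant for $s>1$ is allowed to depend on $A$. Since ours does not, the modular inequality of \cite[Remark 4.3]{ACPS} extends to all orders. Let $H$ stand for $E$, $E+F$ or $F$ in the three cases of \eqref{sigma}, and let $u\in V^{s,A}_{d,1}(\rn)$ satisfy $J_{s,A}(u)<\infty$. Then
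\[
|u(x)-u(y)|\lesssim r^s\,\widetilde H^{-1}\big(r^{-n}J_{s,A}(u)\big),\qquad r=|x-y|>0.
\]
Indeed, $\sigma_s(r)\le2r^{s-n}/H^{-1}(r^{-n})$. Replacing $A$ with $A/M$, where $M>J_{s,A}(u)$, turns $H(\tau)$ into $H(M\tau)/M$ and makes the seminorm of $u$ at most $1$. So \eqref{estimate} gives $|u(x)-u(y)|\lesssim Mr^{s-n}/H^{-1}(Mr^{-n})$. It remains to use the standard inequality $\tau\le H^{-1}(\tau)\widetilde H^{-1}(\tau)$ and to let $M$ decrease to $J_{s,A}(u)$.
\end{remark}

\begin{remark}\label{campanato}
Let $s<1$ and $|u|_{s,A}\le1$. The optimal Campanato embedding of \cite{ACPS_camp} says that $t^{-s}O_u(x,t)\lesssim A^{-1}(t^{-n})$ for each $t$. Summing these bounds over all scales amounts to inserting $g(t)=A^{-1}(t^{-n})$ in \eqref{Sigma}. For finite-valued $A$, however, this function has $\int_0^1A(g)\,t^{n-1}dt=\int_0^1dt/t=\infty$. The bound is sharp at each scale, but Lemma \ref{energy} below prevents it from being attained at all scales by one function.
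\end{remark}

\section{Proofs of the main results}\label{proofs}

In this section, $m=[s]$ and $\alpha=\{s\}$.

\subsection{Proof of Theorem \ref{reduction}: the upper bound}
Two lemmas are needed. The first one does not involve $A$.

\begin{lemma}\label{pointwise}
Let $u\in W^{m,1}_{\rm loc}(\rn)$ satisfy \eqref{decay}. Let $x\neq y$ be Lebesgue points of $u$, and let $r=|x-y|$. Then
\begin{equation}\label{pw}
|u(x)-u(y)|\lesssim\int_0^\infty\min\{t,r\}\,t^{m-2}\big(O_{\nabla^mu}(x,t)+O_{\nabla^mu}(y,t)\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be locally integrable, and let $B,B'\subset B_\rho(x)$ be balls of radius at least $\rho/2$. Then $D_v(B,B')\le16^nO_v(x,t)$ for $\rho<t<2\rho$, and so
\begin{equation}\label{step}
D_v(B,B')\lesssim\int_\rho^{2\rho}O_v(x,t)\,\frac{dt}t.
\end{equation}
By the triangle inequality, with a constant independent of $j\in\N$,
\begin{equation}\label{chain}
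D_v\big(B_\rho(x),B_{2^j\rho}(x)\big)\lesssim\int_{2\rho}^{2^{j+1}\rho}O_v(x,t)\,\frac{dt}t.
\end{equation}
The same estimates hold with center $y$. Put $\Omega_k(t)=O_{\nabla^ku}(x,t)+O_{\nabla^ku}(y,t)$ for $0\le k\le m$. We use \eqref{chain} twice, first towards small balls and then towards large ones.

Take $v=u$ and $\rho=2^{-j}r$ in \eqref{chain}, and let $j\to\infty$. This bounds $|u(x)-u_{B_r(x)}|$, and likewise $|u(y)-u_{B_r(y)}|$. The difference $|u_{B_r(x)}-u_{B_r(y)}|$ is bounded by \eqref{step} with $\rho=2r$. Altogether,
\begin{equation}\label{down}
|u(x)-u(y)|\lesssim\int_0^{4r}\Omega_0(t)\,\frac{dt}t.
\end{equation}

Next, take $v=\nabla^ku$ with $1\le k\le m$, and fix $\rho,\varepsilon>0$. By \eqref{decay}, the set $G=\{w\in B_{2^j\rho}(x):|v(w)|\le\varepsilon\}$ fills at least half of $B_{2^j\rho}(x)$ when $j$ is large. Averaging the inequality $|v(z)|\le\varepsilon+|v(z)-v(w)|$ over $z\in B_\rho(x)$ and $w\in G$ gives
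\[
\fint_{B_\rho(x)}|\nabla^ku|\,dz\le\varepsilon+2D_v\big(B_\rho(x),B_{2^j\rho}(x)\big)\lesssim\varepsilon+\int_\rho^\infty O_{\nabla^ku}(x,t)\,\frac{dt}t.
\]
Let $\varepsilon\to0^+$, apply \eqref{poincare} to $\nabla^{k-1}u$, and add the analogous inequality at $y$. We obtain
\begin{equation}\label{up}
\Omega_{k-1}(\rho)\lesssim\rho\int_\rho^\infty\Omega_k(t)\,\frac{dt}t\qquad\text{for $\rho>0$ and $1\le k\le m$.}
\end{equation}

Finally, let $\phi_0=\chi_{(0,4r)}$, and $\phi_k(t)=t^{k-1}\min\{t,4r\}$ for $k\ge1$. Then $\int_0^t\phi_{k-1}\le\phi_k(t)$ for $k\ge1$. By \eqref{up} and Fubini's theorem,
\[
\int_0^\infty\phi_{k-1}(\rho)\,\Omega_{k-1}(\rho)\,\frac{d\rho}\rho\lesssim\int_0^\infty\phi_k(t)\,\Omega_k(t)\,\frac{dt}t\qquad\text{for $1\le k\le m$.}
\]
Starting from \eqref{down}, we arrive at $|u(x)-u(y)|\lesssim\int_0^\infty\phi_m(t)\,\Omega_m(t)\,dt/t$. This proves \eqref{pw}, since $\phi_m(t)\le4t^{m-1}\min\{t,r\}$ for every $m\ge0$.
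\end{proof}

The second lemma is the step which preserves sharpness.

\begin{lemma}\label{energy}
For every measurable, possibly vector-valued, function $v$ and every $x\in\rn$,
\[
\int_0^\infty A\bigg(\frac{O_v(x,t)}{(2t)^\alpha}\bigg)\,t^{n-1}\,dt\le\frac{2^n}{n\omega_n^2}\,J_{\alpha,A}(v).
\]
\end{lemma}

\begin{proof}
Any two points of $B_t(x)$ are less than $2t$ apart. Hence, by Jensen's inequality,
\[
A\bigg(\frac{O_v(x,t)}{(2t)^\alpha}\bigg)\le\frac1{\omega_n^2t^{2n}}\iint_{\{|z-w|<2t\}}A\bigg(\frac{|v(z)-v(w)|}{|z-w|^\alpha}\bigg)\,dz\,dw.
\]
Multiply by $t^{n-1}$, integrate in $t$, and note that $\int_{|z-w|/2}^\infty t^{-n-1}dt=\frac{2^n}n|z-w|^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}, Part (i)]
Let $\lambda>|u|_{s,A}$ and $c_0=2\max\{1,2^n/(n\omega_n^2)\}$. For $x\in\rn$, define
\[
g_x(t)=\frac{O_{\nabla^mu}(x,t)}{c_0\lambda\,t^\alpha}\qquad\text{for $t>0$.}
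\]
By Lemma \ref{energy} with $v=\nabla^mu/\lambda$, and by \eqref{convex}, we have $\int_0^\infty A(g_x)\,t^{n-1}dt\le1$. In particular, $g_x$ is finite almost everywhere. If $m=0$, this shows, through Fubini's theorem, that $u$ is integrable on every ball. If $m\geq1$, local integrability is part of the definition. Now Lemma \ref{pointwise} and definition \eqref{Sigma} give, with $r=|x-y|$,
\[
|u(x)-u(y)|\lesssim\lambda\int_0^\infty\min\{t,r\}\,t^{s-2}\big(g_x(t)+g_y(t)\big)\,dt\le2\lambda\,\Sigma_s(r).
\]
Let $\lambda$ decrease to $|u|_{s,A}$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}: the lower bound}
The bump used below has a nonzero slope at the origin. This lets one family of trial functions detect the scales on both sides of $r$.

\begin{proof}[Proof of Theorem \ref{reduction}, Part (ii)]
Fix $\zeta\in C_0^\infty(B_1(0))$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and put $\eta(z)=(1-z_1)\zeta(z)$. Then
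\begin{equation}\label{bump}
\eta(0)-\eta(\rho e_1)\ge\min\{1,\rho\}\qquad\text{for $\rho>0$.}
\end{equation}
Let $g\ge0$ satisfy $\int_0^\infty A(g)\,t^{n-1}dt\le1$. By monotone convergence, the supremum in \eqref{Sigma} is unchanged if $g$ is also required to be bounded, with compact support in $(0,\infty)$. For such a $g$, the function
\[
u(z)=\int_0^\infty t^{s-1}g(t)\,\eta(z/t)\,dt
\]
belongs to $C_0^\infty(\rn)$. By \eqref{bump},
\[
u(0)-u(re_1)\ge\int_0^\infty\min\{t,r\}\,t^{s-2}g(t)\,dt.
\]
It therefore suffices to show that $|u|_{s,A}\lesssim1$.

We have $\nabla^mu(z)=\int_0^\infty t^\alpha g(t)\,(\nabla^m\eta)(z/t)\,dt/t$. Since $\nabla^m\eta$ is bounded, Lipschitz continuous and supported in the unit ball,
\[
\big|(\nabla^m\eta)(z/t)-(\nabla^m\eta)(w/t)\big|\lesssim\min\{1,|z-w|/t\}\,\chi_{S_t}(z,w),
\]
where $S_t=\{(z,w):|z|<t\text{ or }|w|<t\}$. Put $\kappa(\xi)=\alpha(1-\alpha)\,\xi^{-\alpha}\min\{1,\xi\}$, so that $\int_0^\infty\kappa(\xi)\,d\xi/\xi=1$. Then, for some $c_1=c_1(n,s)$ and all $z\ne w$,
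\[
\frac{|\nabla^mu(z)-\nabla^mu(w)|}{c_1|z-w|^\alpha}\le\int_0^\infty g(t)\,\chi_{S_t}(z,w)\,\kappa\Big(\frac{|z-w|}t\Big)\frac{dt}t.
\]
Here $\kappa(|z-w|/t)\,dt/t$ is a probability measure on $(0,\infty)$. Jensen's inequality and Fubini's theorem yield
\[
J_{s,A}(u/c_1)\le\int_0^\infty A(g(t))\bigg(\iint_{S_t}\kappa\Big(\frac{|z-w|}t\Big)\frac{dz\,dw}{|z-w|^n}\bigg)\frac{dt}t.
\]
By symmetry and polar coordinates, the inner integral is at most
\[
2\,|B_t(0)|\int_{\rn}\kappa\Big(\frac{|h|}t\Big)\frac{dh}{|h|^n}=2n\omega_n^2\,t^n.
\]
Hence $J_{s,A}(u/c_1)\le2n\omega_n^2$, and $|u|_{s,A}\lesssim1$ by \eqref{convex}.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
Only the assembly of the preceding results is left.

\begin{proof}[Proof of Theorem \ref{optimal}]
(i) By Parts (i)--(iii) of Proposition \ref{eval}, $\sigma_s$ is a modulus of continuity equivalent to $\Sigma_s$. By Theorem \ref{reduction}(i), inequality \eqref{estimate} holds on the set of Lebesgue points of $u$, which has full measure. So $u$ is uniformly continuous on this set. Its continuous extension to $\rn$ satisfies \eqref{estimate} everywhere, because $\Sigma_s$ is continuous by Proposition \ref{eval}(i).

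(ii) The functions in Theorem \ref{reduction}(ii) have compact support, and hence belong to $V^{s,A}_{d,1}(\rn)$. Thus \eqref{emb} implies that $\Sigma_s(r)\le C\omega(r)<\infty$ for some constant $C$ and all $r>0$. By Proposition \ref{eval}(ii), the pair $(s,A)$ is admissible and $\sigma_s\lesssim C\omega$. This gives $\mathcal C^{\sigma_s(\cdot)}(\rn)\to\mathcal C^{\omega(\cdot)}(\rn)$.

(iii) Combine Parts (ii) and (iv) of Proposition \ref{eval} with \eqref{estimate}.
\end{proof}

\end{document}
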